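\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The equivariant genus by elementary means]
{The equivariant genus of strongly invertible knots by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strongly invertible knot, invariant Seifert surface,
equivariant genus, linking form, oriented sum}

\begin{abstract}
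Hirasawa, Hiura and Sakuma showed that the equivariant genus of a
strongly invertible knot can exceed its genus by any prescribed amount.
We derive this from a congruence modulo $5$ for one $2\times2$ matrix
and an innermost disk argument.
We also give short proofs of their two variants of Edmonds' theorem,
with a single oriented sum in each case, and without minimal surfaces
or covering spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{strong inversion} of a smooth knot $K\subset S^3$ is an
orientation-preserving smooth involution $h$ of $S^3$ such that $h(K)=K$
and the circle $\Fix(h)$ meets $K$ in two points.
These points cut $\Fix(h)$ into two arcs. If $\delta$ is one of them,
$(K,h,\delta)$ is called a \emph{marked strongly invertible knot}.
We use the terminology of \cite{HHS1}.

\begin{definition}
A \emph{Seifert surface for $(K,h,\delta)$} is an $h$-invariant Seifert
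surface for $K$ that meets $\Fix(h)$ exactly in $\delta$.
The least genus of such a surface is the \emph{equivariant genus}
$g(K,h,\delta)$.
\end{definition}

Such surfaces always exist; see \cite[Proposition 1]{BI}.
For a periodic knot, Edmonds \cite{Edmonds} found an invariant Seifert
surface whose genus is the ordinary genus $g(K)$.
The main theorem of Hirasawa, Hiura and Sakuma, which originates in
Hiura's master's thesis, says that strong inversions behave quite
differently.

\begin{theorem}[{\cite[Theorem 1.2]{HHS1}}]\label{thm:gap}
Every integer $n\ge0$ is equal to $g(K,h,\delta)-g(K)$ for some marked
strongly invertible knot $(K,h,\delta)$.
\end{theorem}

The same paper shows how much of Edmonds' theorem survives.

\begin{theorem}[{\cite[Theorem 1.3]{HHS1}}]\label{thm:disjoint}
For every strong inversion $h$ of a knot $K$, some Seifert surface $F$ of
genus $g(K)$ satisfies $\interior F\cap\interior h(F)=\emptyset$.
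\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HHS1}}]\label{thm:between}
For every $F$ as in Theorem \ref{thm:disjoint} and either choice of
$\delta$, the genus $g(K,h,\delta)$ is attained by a Seifert surface for
$(K,h,\delta)$ whose interior misses $F\cup h(F)$.
\end{theorem}

The purpose of this note is to give simpler proofs of all three theorems.

In \cite{HHS1}, Theorem \ref{thm:gap} is reduced to a question about
spanning surfaces of a knot in $S^3/h$. That question is answered by the
Hatcher--Thurston classification of incompressible surfaces in $2$-bridge
knot exteriors \cite{HT} and the work of Hirasawa and Teragaito on
crosscap numbers \cite{HiT}.
The sequel \cite{HHS2} computes the equivariant genera of all $2$-bridge
knots. It thereby gives a second proof, which rests on
Theorem \ref{thm:between} and decompositions of sutured manifolds.
The proof below needs none of these.
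A strong inversion forces the symmetrized Seifert matrix of an invariant
genus one surface to have the shape
$\left(\begin{smallmatrix}r&s\\ s&r\end{smallmatrix}\right)$.
For a suitable knot of determinant $25$ this is impossible modulo $5$.
That knot has gap $1$, and gaps add under connected sum.

The proof of Theorem \ref{thm:disjoint} in \cite{HHS1} uses least area
surfaces and the Meeks--Yau trick, and that of Theorem \ref{thm:between}
is an induction in the infinite cyclic cover.
Here the required surface is, in each case, a component of one oriented
sum: that of $F$ with $h(F)$ for Theorem \ref{thm:disjoint}, and that of
an invariant surface with many copies of $F\cup h(F)$ for
Theorem \ref{thm:between}.

The tools have well-known sources.
The equivariant connected sum is due to Sakuma \cite{Sakuma}.
Lemma \ref{lem:sum} is the classical argument for additivity of the genus,
which Boyle and Issa \cite[Proposition 6]{BI} carried out equivariantly
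for their butterfly genus.
Linking forms have long been used to obstruct band moves and M\"obius
bands; see for instance \cite{Lickorish86}.
Oriented sums, including sums with many parallel copies, are standard in
the theory of the Thurston norm \cite{Thurston}.
Cut-and-paste constructions of disjoint Seifert surfaces go back to
Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Kakimizu}.
The equivariant compressions and the Euler characteristic count in our
proof of Theorem \ref{thm:between} also occur in \cite{HHS1}.

Section \ref{sec:basic} collects basic facts, and
Section \ref{sec:gap} proves Theorem \ref{thm:gap}.
Section \ref{sec:edmonds}, which is independent of Section \ref{sec:gap},
proves Theorems \ref{thm:disjoint} and \ref{thm:between}.

\section{Basic facts concerning invariant Seifert surfaces}
\label{sec:basic}

Let $S$ be a Seifert surface for $(K,h,\delta)$.
As $h$ reverses the orientation of $K$ and preserves that of $S^3$, it
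reverses the orientation of $S$ and exchanges the two sides of $S$.

Suppose that $\Delta$ is a disk with $\Delta\cap S=\partial\Delta\subset
\interior S$ and $\Delta\cap h(\Delta)=\emptyset$.
Compress $S$ symmetrically along $\Delta$ and $h(\Delta)$, and discard any
closed components. The two disks miss $\Fix(h)$, so the result is again a
Seifert surface for $(K,h,\delta)$, and its genus is at most $g(S)$.
We call this an \emph{equivariant compression}.

Next let $S_i$ be a Seifert surface of least genus for
$(K_i,h_i,\delta_i)$, where $i=1,2$.
Around one end of $\delta_i$ take a small invariant ball on which $h_i$ is
a rotation and which meets $S_i$ in a flat half-disk.
Remove the interiors of the two balls, and glue the boundary spheres by an
equivariant orientation-reversing map that matches the arcs in which they
meet $S_1$ and $S_2$.
This produces a marked strongly invertible knot $(K,h,\delta)$, an
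\emph{equivariant connected sum}. Here $K=K_1\#K_2$, and $\delta$ is made
of what remains of $\delta_1$ and $\delta_2$.

\begin{lemma}\label{lem:sum}
$g(K,h,\delta)=g(K_1,h_1,\delta_1)+g(K_2,h_2,\delta_2)$.
\end{lemma}

\begin{proof}
The boundary sum of $S_1$ and $S_2$ gives the inequality $\le$.

Let $P$ be the gluing sphere. It contains two fixed points, $p\in\delta$
and $q\notin\delta$.
Let $S$ be a Seifert surface of least genus for $(K,h,\delta)$.
It is transverse to $P$ at $p$ and along $K$, and $h$ acts freely near the
rest of $S\cap P$. So we may take $S$ transverse to $P$, with as few
intersection curves as possible.
Then $S\cap P$ consists of circles and one arc $\alpha$.
If there is a circle, take an innermost disk $\Delta$ in $P\setminus\alpha$.
The disk $h(\Delta)$ is also innermost, and it differs from $\Delta$
because $h$ exchanges the sides of $S$.
Hence $\Delta\cap h(\Delta)=\emptyset$, and an equivariant compression
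reduces the number of curves, a contradiction.

Thus $S\cap P=\alpha$. In the sphere $P/h$, the arc $\alpha/h$ joins $p$ to
the point $(K\cap P)/h$ and avoids $q$. Such an arc is unique up to
isotopy. After an equivariant isotopy, the two halves of $S$ can therefore
be completed by the flat half-disks to Seifert surfaces for
$(K_1,h_1,\delta_1)$ and $(K_2,h_2,\delta_2)$.
Their genera add up to $g(S)$.
\end{proof}

Finally, any Seifert surface $F$ for $K$ carries the symmetrized Seifert
form
\[
G(a,b)=\lk(a,b^+)+\lk(a,b^-)\qquad (a,b\in H_1(F)),
\]
where $b^\pm$ are the push-offs of $b$ to the two sides.
Each $G(a,a)$ is even. We write $G$ also for a matrix of this form.
By a theorem of Seifert \cite{Seifert}, $G$ presents the first homology of
the double cover of $S^3$ branched over $K$, and $G^{-1}$ represents its
linking form up to sign. Consequently $|\det G|$ and the set
\[
\Lambda(K)=\{\pm\,x^{T}G^{-1}x \mid x\in\ZZ^{2g(F)}\}\subset\QQ/\ZZ
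\]
depend only on $K$.

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

\begin{proposition}\label{prop:example}
There is a marked strongly invertible knot $(J,h,\delta)$ with $g(J)=1$
and $g(J,h,\delta)=2$.
\end{proposition}

\begin{proof}
In $S^3=\RR^3\cup\{\infty\}$ take the Borromean rings
\begin{gather*}
U=\{z=0,\ x^2+\tfrac14y^2=1\},\\
C=\{x=0,\ y^2+\tfrac14z^2=1\},\qquad
C'=\{y=0,\ z^2+\tfrac14x^2=1\}.
\end{gather*}
Each is invariant under $h(x,y,z)=(x,-y,-z)$.
The flat disk $D$ bounded by $U$ meets the axis in an arc $\delta$, misses
$C'$, and meets $C$ in two points.
Let $N(C)$ and $N(C')$ be thin round tubular neighborhoods, and let
$D_0=D\setminus\interior N(C)$, a disk with two holes.

Perform $\frac12$-surgery on $C$ and $(-\frac13)$-surgery on $C'$.
Since $C\cup C'$ is a trivial link, the result is $S^3$.
Let $J$ be the knot that $U$ becomes.

The involution extends over both new solid tori.
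On $\partial N(C')$ it acts as $-1$ in angular coordinates, and this map
extends over every Dehn filling.
On $\partial N(C)$ choose meridional and longitudinal coordinates
$(u,v)\in S^1\times S^1\subset\CC^2$ in which $h(u,v)=(u,-v)$ and $\re v$
has the sign of $z$. The new solid torus
$V=\{(\zeta,w)\in\CC^2\mid |\zeta|\le1,\ |w|=1\}$ is attached by
$(u,v)=(\zeta,w\zeta^2)$, so $h$ extends freely over $V$ by
$h(\zeta,w)=(\zeta,-w)$.
By Smith theory the fixed set of the extended involution is a circle.
Hence $(J,h,\delta)$ is a marked strongly invertible knot.

\smallskip
\emph{Step 1: $J$ has genus one.}
The union $F$ of $D_0$ and the tube $\partial N(C)\cap\{z\ge0\}$ is a genus
one Seifert surface for $U$ that survives the surgeries.
A basis of $H_1(F)$ is given by the circle $m$ in $F\cap\{y=0\}$ and the
circle $l$ in $F\cap\{x=0\}$.
The circle $m$ links $C$ once and does not link $C'$, while $l$ links $C'$
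once and does not link $C$.
The push-offs of each circle stay in its plane, and the two circles cross
once. So before the surgeries $G(m,m)=G(l,l)=0$ and, with suitable
orientations, $G(m,l)=1$.
Now $\frac1k$-surgery on an unknot $O$ changes $\lk(a,b)$ by
$-k\lk(a,O)\lk(b,O)$. After the surgeries we therefore have
\[
G=\begin{pmatrix}-4&1\\1&6\end{pmatrix},\qquad
G^{-1}=\frac1{25}\begin{pmatrix}-6&1\\1&4\end{pmatrix}.
\]
Thus $J$ has determinant $25$, so $g(J)=1$. Also
$\frac4{25}\in\Lambda(J)$.

\smallskip
\emph{Step 2: there is an invariant surface of genus two.}
For $\zeta=\xi+i\eta$ put $f(\zeta)=2\xi^2-1+2i\xi\eta$.
This function equals $\zeta^2$ on the unit circle and has exactly two
zeros, both nondegenerate. Hence $0$ is a regular value of the function
$\varphi(\zeta,w)=\re\bigl(wf(\zeta)\bigr)$ on $V$, and
$T=\varphi^{-1}(0)$ is an $h$-invariant surface.
The projection of $T$ to the $\zeta$-disk has a circle over each zero of
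$f$ and is a double covering elsewhere. So $T$ is connected and
$\chi(T)=2(1-2)=-2$.

On $\partial V$ the function $\varphi=\re v$ has the sign of $z$.
Therefore $T$ and $D_0$ fit together to form a two-sided invariant surface
with boundary $J$. It meets $\Fix(h)$ in $\delta$ and has Euler
characteristic $-3$. Thus $g(J,h,\delta)\le2$.

\smallskip
\emph{Step 3: there is no invariant surface of genus one.}
Suppose that $S$ is one, and let $G$ now denote its form.
Then $h$ acts on $H_1(S)\cong\ZZ^2$ as an involution of determinant $-1$
that preserves $G$. In a suitable basis, such an involution is
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
In the first case $G$ would be diagonal with even entries, whereas
$|\det G|=25$. Hence
\[
G=\begin{pmatrix}r&s\\ s&r\end{pmatrix},\qquad
r\text{ even},\qquad |s^2-r^2|=25 .
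\]
So $(|r|,|s|)$ is $(0,5)$ or $(12,13)$. In both cases
$s\equiv\pm r\pmod5$, and $r\equiv0$ or $\pm2\pmod 5$.
Every element of $\Lambda(J)$ is thus of the form $k/25$ with
\[
\pm k=ra^2-2sab+rb^2\equiv r(a\mp b)^2\equiv0\text{ or }\pm2\pmod5
\]
for some integers $a,b$. This contradicts $\frac4{25}\in\Lambda(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For $n=0$ take the unknot $U$ with its invariant disk $D$.
For $n\ge1$ take an equivariant connected sum of $n$ copies of
$(J,h,\delta)$. Its genus is $n$, since the genus is additive under
connected sum \cite[Theorem 2.4]{Lickorish}.
Its equivariant genus is $2n$ by Lemma \ref{lem:sum}.
\end{proof}

\begin{remark}
The knot $J$ is the $2$-bridge knot $10_3$, and
Proposition \ref{prop:example} agrees with \cite[Theorem 2.4]{HHS2}.
The surface $T/h$ is a disk with two crosscaps in a solid torus, of the
kind studied by Bredon and Wood \cite{BW}.
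Neither fact was used above.
\end{remark}

\section{Proof of Theorems \ref{thm:disjoint} and \ref{thm:between}}
\label{sec:edmonds}

As in \cite{HHS1}, we regard Seifert surfaces as properly embedded in an
$h$-invariant exterior $E$ of $K$. Each is then bounded by a longitude,
and having disjoint interiors becomes being disjoint.
Orient the meridian, and coorient every Seifert surface so that the
meridian crosses it positively. The involution $h$ reverses these
coorientations. Recall that a Seifert surface of genus $g(K)$ is
incompressible.

Let $X$ and $Y$ each be a disjoint union of Seifert surfaces, and suppose
that they are transverse and have disjoint boundaries.
Their \emph{oriented sum} $X+Y$ is the embedded surface obtained by cutting
along the circles $X\cap Y$ and regluing in the way that respects
coorientations. It satisfies $\chi(X+Y)=\chi(X)+\chi(Y)$.
Reversing both coorientations does not change the regluing.
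So if $h$ preserves $X$ and $Y$, or exchanges them, we can take $X+Y$ to be
invariant. (For $Y=h(X)$, replace the local equation $f\cdot(f\circ h)=0$
of $X\cup Y$ by $f\cdot(f\circ h)=-\varepsilon$, where $f$ is a defining
function for $X$ and $\varepsilon$ is a small invariant bump function.
This is valid at points of the axis too.)

\begin{lemma}\label{lem:oriented}
The components of $X+Y$ with nonempty boundary are Seifert surfaces.
If no curve of $X\cap Y$ bounds a disk in $X$ or in $Y$, their Euler
characteristics add up to at least $\chi(X)+\chi(Y)$.
\end{lemma}

\begin{proof}
A component with $j\ge1$ boundary curves has intersection number $j$ with
the meridian. So it is nonseparating, and some loop crosses it exactly
once. The meridian generates $H_1(E)$, whence $j=1$.

A sphere component would be assembled from pieces of $X$ and $Y$, and an
innermost piece would be a disk bounded by a curve of $X\cap Y$.
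Under the hypothesis, all closed components thus have $\chi\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disjoint}]
Consider Seifert surfaces $F$ of genus $g(K)$ such that $F$ and $h(F)$ are
transverse and have disjoint boundaries.
To obtain one, start with a longitude disjoint from its image, and make $F$
meet the axis transversely but not orthogonally, for an invariant metric.
This gives transversality near the axis. Elsewhere $h$ acts freely, and
general position in $E/h$ applies.
Choose such an $F$ for which $F\cap h(F)$ has the fewest curves.

We claim that none of these curves bounds a disk in $F$ or $h(F)$.
Otherwise, by symmetry, there is an innermost disk $\Delta\subset h(F)$,
and $c=\partial\Delta$ bounds a disk $\Delta'\subset F$ by
incompressibility.
Push $\Delta$ slightly off $h(F)$ to a disk $\Delta_+$ with boundary in
$F\setminus\Delta'$. Let $F'$ be obtained from $F$ by replacing the disk
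bounded by $\partial\Delta_+$ with $\Delta_+$.
We have $\Delta_+\cap h(F)=\emptyset$ and $h(\Delta_+)\cap F=\emptyset$.
We also have $\Delta_+\cap h(\Delta_+)=\emptyset$.
Indeed, if $h(c)\ne c$, then $\Delta$ and $h(\Delta)$ are already disjoint.
If $h(c)=c$, then $h(\Delta)=\Delta'$ meets $\Delta$ only in $c$.
Near $c$, the disk $\Delta_+$ then lies in the quadrant between $\Delta$
and $F\setminus\Delta'$, and $h(\Delta_+)$ lies in the opposite quadrant,
between $\Delta'$ and $h(F)\setminus\Delta$.
It follows that $F'\cap h(F')\subset(F\cap h(F))\setminus c$.
This contradicts the choice of $F$ and proves the claim.

Let $R$ be the component of the invariant surface $F+h(F)$ that contains
$\partial F$. Then $h(R)$ is the component containing $h(\partial F)$.
By Lemma \ref{lem:oriented}, $R$ and $h(R)$ are Seifert surfaces, hence
distinct components, and $2\chi(R)\ge2\chi(F)$.
So $R$ has genus $g(K)$ and is disjoint from $h(R)$.
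\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:between}]
Since $F\cap h(F)=\emptyset$, both surfaces miss the axis.
Let $S$ be a Seifert surface of least genus for $(K,h,\delta)$.
In the sphere $\partial E/h$ with its four branch points, $\partial S$
projects to an arc and $\partial F$ to a simple closed curve of the same
slope. So an equivariant isotopy makes $\partial S$ disjoint from
$\partial F\cup h(\partial F)$.
Subject to this, take $S$ transverse to $F\cup h(F)$, with as few
intersection curves as possible.
No such curve bounds a disk in $F\cup h(F)$, since an innermost disk and
its image would give an equivariant compression that removes curves.
By the incompressibility of $F$ and $h(F)$, none bounds a disk in $S$
either.

Let $N$ be the number of curves of $S\cap F$, and let $A\subset\partial E$
be the annulus between $\partial F$ and $h(\partial F)$ that contains
$\partial S$. Take $N$ parallel copies of $F$, close to $F$ and disjoint
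from it, with boundaries in $A$. Let $Y$ be the union of these copies and
their images under $h$, and form the invariant surface
\[
\Sigma=S+Y .
\]
It coincides with $S$ near $F$ and near the axis.
By Lemma \ref{lem:oriented}, its components with boundary are Seifert
surfaces $\Sigma_{-N},\dots,\Sigma_N$, which we number in the order of
their boundaries along $A$.
The middle one, $\Sigma_0$, is bounded by $\partial S$.
It is therefore invariant and contains the arc $\delta\cap E$, so it is a
Seifert surface for $(K,h,\delta)$.
Since $F$ has genus $g(K)$, each $\chi(\Sigma_i)$ is at most $\chi(F)$, and
the lemma gives
\[
\chi(S)+2N\chi(F)\le\sum_{i=-N}^{N}\chi(\Sigma_i)
\le\chi(\Sigma_0)+2N\chi(F).
\]
Hence $\Sigma_0$ has genus $g(K,h,\delta)$.

For $1\le i\le N$, the union $\Sigma_i\cup\Sigma_{-i}$ separates
$\partial F$ from $\Sigma_0$.
Otherwise a path from $\partial F$ to $\partial\Sigma_0$ avoiding this
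union could be closed up in $\partial E$ to a loop that crosses $\Sigma_i$
once and misses $\Sigma_{-i}$, although the two surfaces are homologous.
So if the connected surface $F$ met $\Sigma_0$, it would also meet each of
these $N$ unions, and $F\cap\Sigma$ would have at least $N+1$ components.
But $F\cap\Sigma=F\cap S$ has $N$ components.
Thus $\Sigma_0$ misses $F$, and by symmetry it misses $h(F)$.
\end{proof}

\end{document}
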